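\documentclass{svproc}
\usepackage{amsmath,amssymb}
\usepackage{url}

\newcommand{\bfp}{{\bf p}_{\perp}}
\newcommand{\bfb}{{\bf b}_{\perp}}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cC}{{\cal C}}

\begin{document}
\mainmatter
\title{Exact scale evolution of proton wave functions and parton distributions in a light-front quark-diquark model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact scale evolution in LFQDM}
\institute{}
\maketitle

\begin{abstract}
We construct scale dependent quark-diquark wave functions whose overlaps solve the next-to-leading order DGLAP equations exactly. This holds at every scale above the input scale, for the unpolarised, helicity and transversity valence distributions and for their generalisations at zero skewness. No evolution parameter is fitted, and the Dirac and Pauli form factors do not change. We prove that four diquark states per flavour are sufficient and necessary, so that the $d$ quark needs a scalar spectator. We also derive a scale dependent bound on transversity that is stronger than the Soffer bound.
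\end{abstract}

Quark-diquark models describe form factors and parton distribution functions (PDFs) by one set of light-front wave functions (LFWFs) \cite{BCR,MH}. Usually this set exists only at a low scale $\mu_0$: the distributions are evolved, and the wave functions are not (see \cite{Zhang} for a recent example). Maji and Chakrabarti \cite{MC18,MC16} kept the model form at higher scales by letting the parameters of an AdS/QCD wave function \cite{BT} run. With 28 fitted evolution parameters they approximated the unpolarised PDFs up to $\mu^2=10^4$~GeV$^2$, and they used the same running for the polarised PDFs. Running parameters have recently been applied to sea quarks \cite{TLS}. In another approach, square roots of measured PDFs are put into scalar-diquark LFWFs \cite{GLS}. Such LFWFs always saturate the Soffer bound \cite{Soffer,MH}, which evolved distributions do not. The evolution of the true Fock components of QCD involves infinitely many of them \cite{BJY}.

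Wave functions can exist at a scale $\mu$ only if the evolved spin density matrix is non-negative. At leading order (LO) this is known for PDFs \cite{Barone,BST} and for generalised parton distributions (GPDs) \cite{Pob}. At next-to-leading order (NLO) it depends on the scheme \cite{Diehl,Rainaldi}. In the $\MSb$ scheme, Vogelsang \cite{Vog} and Bourrely, Soffer and Teryaev \cite{BST} showed that the valence Soffer bound survives, by checking the signs of the kernels numerically. We take the gain--loss argument from \cite{BST}, and the use of the rank of the spin density matrix to classify diquark models from M\"uller and Hwang \cite{MH}.

In this paper we replace the fitted running by an exact one. For any input of the form (\ref{sym}) below, we give LFWFs at all $\mu\ge\mu_0$ that reproduce every NLO-evolved leading-twist valence distribution at zero skewness. They need one scalar and one axial-vector diquark for each flavour. We show that fewer states cannot work for the input of \cite{MC18,MC16}, and that NLO is the last order at which the result holds for all inputs in the $\MSb$ scheme. At LO it also covers the sea. The proof uses an analytic lower bound on the two-loop kernels, valid for any value of the coupling, which also strengthens the Soffer bound.

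\section*{Spin densities in light-front quark-diquark model}

We fix a flavour $\nu=u,d$ and mostly omit its label. The LFWF $\psi^\Lambda_{\lambda s}(x,\bfp)$ carries the proton helicity $\Lambda$, the quark helicity $\lambda$ and the diquark state $s$. Here $s=S$ is the scalar, with helicity $m_s=0$, and $s=+,0,-$ are the axial-vector states, with $m_s=1,0,-1$. We consider all square integrable LFWFs with real radial parts that respect rotations about the $z$ axis and light-front parity:
\begin{equation}
\psi^\Lambda_{\lambda s}=e^{il\phi_p}R^\Lambda_{\lambda s}(x,p_\perp),\quad
R^{-\Lambda}_{-\lambda\,\bar s}=\epsilon_s(-1)^lR^\Lambda_{\lambda s},\quad l=\Lambda-\lambda-m_s .
\label{sym}
\end{equation}
The state $\bar s$ has helicity $-m_s$. For a diquark with spin and parity $J^P$ the sign is $\epsilon_s=P(-1)^J$, which is $+1$ for the scalar and $-1$ for the axial vector.

The amplitudes at impact parameter $\bfb$ are
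\begin{equation}
\frac{1}{\sqrt{4\pi}\,(1-x)}\int\frac{d^2\bfp}{(2\pi)^2}\,e^{i\bfp\cdot\bfb/(1-x)}\,\psi^\Lambda_{\lambda s}
=e^{il(\phi_b+\pi/2)}X^\Lambda_{\lambda s}(x,b_\perp),
\label{FT}
\end{equation}
with real $X$. The inverse relation is the Hankel transform
\begin{equation}
R^\Lambda_{\lambda s}(x,p_\perp)=\frac{4\pi^{3/2}}{1-x}\int_0^\infty db_\perp\,b_\perp\,
J_l\Big(\frac{p_\perp b_\perp}{1-x}\Big)X^\Lambda_{\lambda s}(x,b_\perp).
\label{Hankel}
\end{equation}
Since $J_{-l}=(-1)^lJ_l$, parity now reads $X^{-\Lambda}_{-\lambda\,\bar s}=\epsilon_sX^\Lambda_{\lambda s}$. This leaves eight free functions $X_{\lambda s}\equiv X^+_{\lambda s}$. Along the direction $\phi_b=-\pi/2$, the spin density is the real $4\times4$ matrix
\begin{equation}
\rho_{\Lambda'\lambda',\Lambda\lambda}(x,b_\perp)=\sum_sX^{\Lambda'}_{\lambda's}X^\Lambda_{\lambda s}.
\label{rho}
\end{equation}
Other directions differ only by the phases in (\ref{FT}). This matrix is the Fourier transform of the leading-twist quark correlator at zero skewness. It contains the six GPDs $H$, $E$, $\tilde H$, $H_T$, $E_T$, $\tilde H_T$, and the condition $\rho\ge0$ gives their positivity bounds \cite{DH}.

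By parity, $\rho$ commutes with the operator $\Pi$ that reverses both $\Lambda$ and $\lambda$. It therefore splits into two real symmetric $2\times2$ blocks $\rho_\pm$, in the bases $(|{+}{+}\rangle\pm|{-}{-}\rangle)/\sqrt2$, $(|{+}{-}\rangle\pm|{-}{+}\rangle)/\sqrt2$. Using the sum and the difference of the states $s=\pm$ in (\ref{rho}), we find $\rho_\pm=\cX_\pm^T\cX_\pm$, where
\begin{equation}
\begin{split}
\cX_+&=\begin{pmatrix}\sqrt2X_{+S}&\ \sqrt2X_{-S}\\ X_{++}-X_{+-}&\ X_{-+}-X_{--}\end{pmatrix},\\
\cX_-&=\begin{pmatrix}\sqrt2X_{+0}&\ \sqrt2X_{-0}\\ X_{++}+X_{+-}&\ X_{-+}+X_{--}\end{pmatrix}.
\end{split}
\label{blocks}
\end{equation}
The map from the eight amplitudes to the pair $\cX_\pm$ is invertible. Thus any two real $2\times2$ matrix functions define LFWFs of the form (\ref{sym}). The PDFs are given by
\begin{equation}
\begin{split}
\tfrac12(f_1+g_1)\pm h_1&=\int d^2\bfb\,(\rho_\pm)_{11},\\
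f_1-g_1&=\int d^2\bfb\,\big[(\rho_+)_{22}+(\rho_-)_{22}\big].
\end{split}
\label{PDF}
\end{equation}

The LFWFs of \cite{MC18,MC16} are Gaussian in $\bfp$. For them, (\ref{FT}) gives $X_{+-}=X_{--}=0$ and
\begin{equation}
\cX_+=\begin{pmatrix}\sqrt2c_S\chi_1&\,-\sqrt2c_S\chi_2\\-c_1\chi_2&c_1\chi_1\end{pmatrix},\quad
\cX_-=\begin{pmatrix}-\sqrt2c_0\chi_1&\ \sqrt2c_0\chi_2\\-c_1\chi_2&c_1\chi_1\end{pmatrix},
\label{input}
\end{equation}
where, with $w=\kappa^2/[\delta\ln(1/x)]$,
\begin{equation}
\begin{split}
\chi_1&=\sqrt{\frac{w}{\pi\delta}}\;x^{a_1}(1-x)^{b_1+1/2}\,e^{-wb_\perp^2/2},\\
\chi_2&=\sqrt{\frac{w}{\pi\delta}}\;x^{a_2-1}(1-x)^{b_2+3/2}\,\frac{wb_\perp}{M}\,e^{-wb_\perp^2/2}.
\end{split}
\end{equation}
Here $M$ is the proton mass and $a_i,b_i,\delta,\kappa$ are the parameters of \cite{MC16}. In terms of the constants used there, the $u$ quark has $c_S=C_SN_S$, $c_0=C_VN_0/\sqrt3$ and $c_1=\sqrt{2/3}\,C_VN_1$. The $d$ quark has $C_{VV}$ in place of $C_V$, and $c_S=0$. For both flavours $c_0c_1\ne0$.

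\section*{Scale evolution of the wave functions}

Above $\mu_0$, $\rho$ denotes the valence (quark minus antiquark) density. We write $\rho=\sum_{j=0}^3\rho^{(j)}\sigma_j$, where $\sigma_0=1$ and the Pauli matrices act on the quark helicity. The coefficients $\rho^{(j)}$ are matrices in the proton helicity. They belong to the unpolarised ($j=0$), transversity ($j=1,2$) and helicity ($j=3$) operators. At zero skewness they obey the DGLAP equations at each $b_\perp$ \cite{Diehl}. Through NLO in the $\MSb$ scheme these are \cite{CFP,MvN,Vog}
\begin{equation}
\frac{\partial\rho^{(j)}}{\partial\ln\mu^2}=P_j\otimes\rho^{(j)},\qquad
P_0=V-\bar V,\quad P_3=V+\bar V,\quad P_{1,2}=T,
\label{DGLAP}
\end{equation}
where $(P\otimes f)(x)=\int_x^1P(z)f(x/z)\,dz/z$. The exact solution multiplies the moments $\int_0^1dx\,x^{N-1}\rho^{(j)}$ by
\begin{equation}
{\cal E}_j(N)=\exp\int_{\mu_0^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\,P_j(N).
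\end{equation}
The evolution keeps $\rho$ real, symmetric and commuting with $\Pi$. Because $P_1=P_2$, it also keeps the dependence on $\phi_b$.

Our main result is the following. \emph{Let the input have the form (\ref{sym}), let $\alpha_s>0$ be arbitrary, and let the number of flavours be $n_f\le6$. Then the solution of (\ref{DGLAP}) satisfies $\rho_\pm(\mu)\ge0$ for all $\mu\ge\mu_0$. It is the overlap of the LFWFs defined through (\ref{Hankel}) and (\ref{blocks}) by}
\begin{equation}
\cX_\pm(\mu)=O_\pm\sqrt{\rho_\pm(\mu)}
=O_\pm\,\frac{\rho_\pm(\mu)+\sqrt{\det\rho_\pm(\mu)}\;{\bf 1}}
{\big[{\rm tr}\,\rho_\pm(\mu)+2\sqrt{\det\rho_\pm(\mu)}\,\big]^{1/2}} .
\label{main}
\end{equation}
Here $O_\pm(x,b_\perp)$ is the orthogonal factor in a polar decomposition of the input matrix $\cX_\pm(\mu_0)$, so the input LFWFs are recovered at $\mu=\mu_0$. Where $\rho_\pm=0$ we set $\cX_\pm=0$. The second form in (\ref{main}) follows from the Cayley--Hamilton theorem. In view of (\ref{blocks}), only $\rho(\mu)\ge0$ has to be proved. We first bound the kernels and then exponentiate them.

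Put $a_s=\alpha_s/2\pi$, $C_F=4/3$, $L=\ln(1/x)$ and $p_{qq}(x)=(1+x^2)/(1-x)$. For three colours and $0<x<1$, the kernels of \cite{CFP} and of Eqs.~(42)--(44) in \cite{Vog} can be arranged as
\begin{equation}
\begin{split}
V&=C_Fa_s\big[(1+a_sB)\,p_{qq}(x)+a_sU\big],\\
T&=C_Fa_s\Big[(1+a_sB)\,\frac{2x}{1-x}-a_sY\Big],\\
\bar V&=-\tfrac13C_Fa_s^2\big[p_{qq}(-x)S_2-(1+x)L+2(1-x)\big],
\end{split}
\label{kernels}
\end{equation}
with
\begin{equation}
\begin{split}
B&=B_0+\tfrac32L^2-\tfrac16(21-2n_f)L+\tfrac83L\ln(1-x),\\
B_0&=\tfrac{67}{6}-\tfrac12\pi^2-\tfrac59n_f,\\
U&=\big(\tfrac53x-1\big)L-\tfrac23(1+x)L^2+\tfrac13(40-2n_f)(1-x),\\
Y&=\frac{1-x}{3}+\frac{2xS_2}{3(1+x)},\qquad S_2=\int_0^Ldt\;t\tanh\frac t2 .
\end{split}
\end{equation}
This $S_2$ is the usual function $-2{\rm Li}_2(-x)-2\ln x\ln(1+x)+\frac12\ln^2x-\pi^2/6$, since the two have the same derivative and vanish at $x=1$. The terms $1/(1-x)_+$ and $\delta(1-x)$ are the same in all four $P_j$, and the remainders have only logarithmic singularities. We claim that
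\begin{equation}
\bar V\le0,\qquad V-|T|\ \ge\ C_Fa_s(1+5a_s)(1-x)\qquad(0<x<1).
\label{ineq}
\end{equation}
At LO one has simply $\bar V=0$ and $V-|T|=C_Fa_s(1-x)$.

To prove the first inequality, let $y=\cosh L$. The bracket in $\bar V$ equals $p_{qq}(-x)\,G$, where $G=S_2-L(1+1/y)+2\tanh L$. Differentiation gives
\begin{equation}
\begin{gathered}
\frac{dG}{dL}=\frac{(y^2+y+1)\sinh L}{y^2(y+1)}\,D,\qquad
D=L-\frac{(y+2)\sinh L}{y^2+y+1},\\
\frac{dD}{dL}=\frac{y(y-1)(y+2)^2}{(y^2+y+1)^2}\ge0 .
\end{gathered}
\end{equation}
Both $D$ and $G$ vanish at $L=0$. Hence $D\ge0$, $G\ge0$ and $\bar V\le0$.

For the second inequality we use $xL\le\sqrt x\,L\le1-x$, which follows from $L\le2\sinh(L/2)$. Applied to $x$ and to $1-x$, it gives $|L\ln(1-x)|\le\sqrt{x(1-x)}\le\frac12$. Together with $0\le S_2\le L^2/2$, it gives $0\le Y\le\frac23(1-x)$. It also gives $(1+x)L\le(1-x)(L+2)$. Since $\frac53x-1\ge-(1-x)$, we get
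\begin{equation}
\frac{U}{1-x}\ge\tfrac13(40-2n_f)-\tfrac73L-\tfrac23L^2 .
\end{equation}
Minimising the resulting quadratics in $L$, we obtain
\begin{align}
B&\ge B_0-\tfrac43-\tfrac1{216}(21-2n_f)^2,\label{B1}\\
B+\frac{U-Y}{1-x}&\ge B_0+\tfrac13(34-2n_f)+\tfrac56L^2-\tfrac16(35-2n_f)L\nonumber\\
&\ge B_0+\tfrac13(34-2n_f)-\tfrac1{120}(35-2n_f)^2 .\label{B2}
\end{align}
Both lower bounds are concave in $n_f$, so it is enough to evaluate them at $n_f=0$ and $n_f=6$. There (\ref{B1}) exceeds $2.8$ and $1.1$, and (\ref{B2}) exceeds $7.3$ and $5.8$. Thus $B>0$, and (\ref{kernels}) gives
\begin{equation}
V-|T|\ge C_Fa_s\big[(1+a_sB)(1-x)+a_s(U-Y)\big].
\end{equation}
With (\ref{B2}) this proves (\ref{ineq}).

We now exponentiate. Define $\omega(x)=1-x$ and
\begin{equation}
\tau=C_F\int_{\mu_0^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\,a_s(1+5a_s),
\label{tau}
\end{equation}
where the term $5a_s$ is dropped at LO. Let $Q_j$ be the kernel $P_j$ integrated over $\ln\mu'^2$, with $\tau\omega$ subtracted for $j=0,3$ only. Let $\rho'$ be the density obtained from the input with the factors $e^{Q_j(N)}$ in place of ${\cal E}_j(N)$. We show that even $\rho'$ is non-negative.

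Define signs by $\sigma_k\sigma_j\sigma_k=\eta_{kj}\sigma_j$; they obey $\sum_k\eta_{ki}\eta_{kj}=4\delta_{ij}$. The map $\rho^{(j)}\to Q_j\otimes\rho^{(j)}$ is then
\begin{equation}
\rho\ \to\ \sum_{k=0}^3W_k\otimes\sigma_k\rho\,\sigma_k,\qquad W_k=\tfrac14\sum_j\eta_{kj}Q_j .
\label{Pauli}
\end{equation}
Explicitly,
\begin{equation}
W_{0,3}=\frac12\int\frac{d\mu'^2}{\mu'^2}(V\pm T)-\frac{\tau\omega}{2},\qquad
W_{1,2}=-\frac12\int\frac{d\mu'^2}{\mu'^2}\,\bar V .
\end{equation}
By (\ref{ineq}) all four weights are non-negative for $x<1$. The terms $1/(1-x)_+$ and $\delta(1-x)$ occur only in $W_0$.

Cut off all the kernels at $x=1-\varepsilon$, replacing $1/(1-x)_+$ by $\theta(1-\varepsilon-x)/(1-x)+\delta(1-x)\ln\varepsilon$ and keeping the $\delta$ term. The map (\ref{Pauli}) becomes a real multiple of the identity plus a sum of the same form with non-negative integrable weights. The first part exponentiates to a positive number. A product of Pauli matrices is a Pauli matrix up to a phase, so every power of the second part again has the form (\ref{Pauli}) with non-negative weights. The exponential therefore has this form too. Its weights are non-negative measures with moments $\frac14\sum_j\eta_{kj}\exp Q^\varepsilon_j(N)$.

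As $\varepsilon\to0$, $Q_j^\varepsilon(N)\to Q_j(N)$ for every $N>0$. The moments are Laplace transforms in the variable $L$. If Laplace transforms of non-negative measures converge on a half-line, the limit is again such a transform (\cite{Feller}, Sec.~XIII.1, Theorem~2a). Hence there are non-negative measures $K_k$ on $(0,1]$ such that
\begin{equation}
\rho'=\sum_{k=0}^3K_k\otimes\sigma_k\,\rho(\mu_0)\,\sigma_k\ \ge\ 0 .
\label{prime}
\end{equation}
It remains to restore the subtracted term. The projection onto $j=0,3$ is $\cC\rho=\frac12(\rho+\sigma_3\rho\,\sigma_3)$, and it preserves positivity. Therefore
\begin{equation}
\rho(\mu)=\rho'+\sum_{n\ge1}\frac{\tau^n}{n!}\,\omega^{\otimes n}\otimes\cC\rho'
\ \ge\ \tau\,\omega\otimes\cC\rho'\ \ge\ 0 ,
\label{positive}
\end{equation}
which completes the proof of (\ref{main}).

Next we show that the diquark content cannot be reduced. \emph{If $\cC\rho(\mu_0)$ is positive definite for all $0<x<1$ and all $b_\perp$, then $\rho(\mu)$ has rank four for every $\mu>\mu_0$, at LO and at NLO.} Let $r(x,b_\perp)>0$ be the smallest eigenvalue of $\cC\rho(\mu_0)$, and let $K=\sum_kK_k$. Since $\cC$ commutes with conjugation by $\sigma_k$, (\ref{prime}) and (\ref{positive}) give
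\begin{equation}
\rho(\mu)\ \ge\ \tau\,(\omega\otimes K\otimes r)\,{\bf 1}.
\label{rank}
\end{equation}
The moments of $K$ are $e^{Q_0(N)}$. They fall only as a power of $N$, because $Q_0(N)=O(\ln N)$. So $K$ has weight in every interval $(1-\varepsilon,1]$, and the right side of (\ref{rank}) is strictly positive.

The input (\ref{input}) meets this condition for both flavours. With $c^2=c_S^2+c_0^2$, its projection $\cC\rho(\mu_0)$ consists of two copies of
\begin{equation}
\begin{pmatrix}c^2\chi_1^2+c_1^2\chi_2^2&\ (c_0^2-c_S^2)\chi_1\chi_2\\
(c_0^2-c_S^2)\chi_1\chi_2&\ c^2\chi_2^2+c_1^2\chi_1^2\end{pmatrix},
\end{equation}
whose determinant is at least $c^2c_1^2\chi_1^4>0$. On the other hand, the rank of an overlap (\ref{rho}) is at most the number of diquark states, even with complex amplitudes. The $d$ quark of \cite{MC18,MC16} has only the three axial-vector states. No running of the parameters, and no other choice of radial functions, can therefore reproduce its evolved spin density at any $\mu>\mu_0$.

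Among positive-parity diquarks, the only other set of four states is four scalars, which gives $\rho_-=0$. So one scalar and one axial vector form the unique minimal set of positive parity. The scalar that accompanies the $d$ quark is an effective state, which contains the radiated partons as well as the $uu$ pair.

At LO the construction extends to quarks and antiquarks separately, with gluon mixing included. A gluon also has two helicities, so (\ref{Pauli}) applies with weights that are matrices in the parton type. For $x<1$ the additional kernels are \cite{AP,AM}
\begin{equation}
\begin{array}{c|ccc}
&\ \frac12(P_0+P_3)/a_s\ &\ \frac12(P_0-P_3)/a_s\ &\ P_{1,2}/a_s\\[2pt] \hline
g\to q\ &x^2/2&(1-x)^2/2&0\\
q\to g\ &C_F/x&C_F(1-x)^2/x&0\\
g\to g\ &\ 3(1+x^4)/[x(1-x)]\ &3(1-x)^3/x&6x/(1-x)
\end{array}
\end{equation}
All the weights are non-negative, since $1+x^4\ge2x^2$. The singular terms occur only in $W_0$ and are diagonal in the parton type. The argument leading to (\ref{prime}) then goes through without the subtraction, using moments with $N>1$ and factoring out the smallest coefficient of $\delta(1-x)$. This recovers the zero-skewness case of the LO positivity of \cite{Pob}. For an input without gluons, (\ref{main}) thus gives exact LO wave functions for every quark and antiquark, including the generated sea. They are square integrable with the weight $x$.

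At three loops the valence statement fails in the $\MSb$ scheme. A flavour changing kernel appears, which is non-zero and has vanishing first moment \cite{MVV}. By Eq.~(15) of \cite{Catani}, the solution at fixed $n_f$ is
\begin{equation}
f_1^d(\mu)={\cal E}_0\otimes f_1^d(\mu_0)+Z\otimes\big[f_1^u(\mu_0)+f_1^d(\mu_0)\big],
\end{equation}
where ${\cal E}_0$ is now the three-loop non-singlet operator, $Z\ne0$ and $Z(N{=}1)=0$. The function $Z\otimes f_1^u(\mu_0)$ is non-zero, because the moments of $f_1^u(\mu_0)$ are positive, and its integral vanishes. So for some $x_1>0$ it is negative on a subset of $(x_1,1)$ of positive measure. Take a $d$ quark input supported below $x_1$. It does not contribute above $x_1$, so $f_1^d(\mu)$ is negative on that subset and cannot be an overlap.

\section*{PDFs, charges and the Soffer bound}

For the input (\ref{input}), the PDFs of the wave functions (\ref{main}) have the moments
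\begin{equation}
\begin{split}
f_1(N,\mu)&={\cal E}_0(N)\,(c^2+c_1^2)(I_1+I_2),\\
g_1(N,\mu)&={\cal E}_3(N)\,(c^2-c_1^2)(I_1-I_2),\\
h_1(N,\mu)&={\cal E}_1(N)\,(c_S^2-c_0^2)\,I_1 .
\end{split}
\end{equation}
Here $I_i$ is the moment of $\int d^2\bfb\,\chi_i^2$. In terms of the Euler beta function,
\begin{equation}
\begin{split}
I_1&=\frac1\delta\,{\rm B}(N+2a_1,\,2b_1+2),\\
I_2&=\frac{\kappa^2}{\delta^2M^2}\int_N^\infty dn\;{\rm B}(n+2a_2-2,\,2b_2+4).
\end{split}
\end{equation}
Each PDF evolves with its own kernel, although all three come from one set of LFWFs. The Dirac and Pauli form factors are Fourier transforms of $\int dx\,\rho^{(0)}$, and quark number conservation gives ${\cal E}_0(1)=1$. They are therefore independent of $\mu$ at every momentum transfer. In particular, the norms $n_u=2$, $n_d=1$ and the form factor fit of \cite{MC16} hold unchanged at all scales.

We turn to transversity. Let $e^{\pm\tau\omega}$ denote the convolution exponentials, whose moments are $\exp[\pm\tau/(N(N+1))]$. The PDFs contained in $\rho'$ are $e^{-\tau\omega}\otimes f_1$, $e^{-\tau\omega}\otimes g_1$ and $h_1$, all taken at the scale $\mu$. Then (\ref{PDF}) and (\ref{prime}) give
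\begin{equation}
|h_1(x,\mu)|\ \le\ \tfrac12\big[e^{-\tau\omega}\otimes(f_1+g_1)\big](x,\mu).
\label{strong}
\end{equation}
Convolving with the non-negative kernel $e^{\tau\omega}$ and keeping two terms on the left, we find
\begin{equation}
|h_1(x,\mu)|+\tau\int_x^1\frac{dz}{z}\Big(1-\frac xz\Big)|h_1(z,\mu)|
\ \le\ \tfrac12\big[f_1(x,\mu)+g_1(x,\mu)\big].
\label{Soffer2}
\end{equation}
The Soffer bound is (\ref{Soffer2}) without the integral. Only $\rho(\mu_0)\ge0$ was used, so these inequalities hold in any model with a non-negative valence input. In the same way, every bound that follows from $\rho\ge0$ stays true at NLO when $H$, $E$ and $\tilde H$ are convolved with $e^{-\tau\omega}$.

At LO, (\ref{strong}) is sharp. There all the $Q_j$ coincide, so a pure scalar-diquark input, which has $2h_1=f_1+g_1$, gives equality at all $x$ and $\mu$. At this order (\ref{strong}) is a single-scale form of the known device of saturating the Soffer bound at a low scale and evolving upwards \cite{MSSV}. The NLO form needs the margin in (\ref{ineq}).

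Let $g_A^\nu$ and $g_T^\nu$ be the first moments of the valence distributions $g_1^\nu$ and $h_1^\nu$. Integrating (\ref{strong}) over $x$ gives
\begin{equation}
|g_T^\nu(\mu)|\ \le\ \tfrac12\,e^{-\tau/2}\big[n_\nu+g_A^\nu(\mu)\big].
\label{charge}
\end{equation}
At LO, $g_A^\nu$ does not run, and it equals the full axial charge if the input has no sea. For three flavours, $e^{-\tau/2}=[\alpha_s(\mu)/\alpha_s(\mu_0)]^{4/27}$. Table~\ref{tab} shows the resulting limits. They are only illustrative, because the coupling at this $\mu_0$ is large. The lattice value $g_T^d=-0.204(11)(10)$ at $\mu^2=4$~GeV$^2$ \cite{Gupta} lies close to the limit.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
&~factor $e^{-\tau/2}$~&~limit on $|g_T^u|$~&~limit on $|g_T^d|$~\\ \hline
~Soffer bound&$1$&$1.41$&$0.28$\\
~Eq.~(\ref{charge}), $\mu^2=0.8$ GeV$^2$~&$0.81$&$1.14$&$0.22$\\
~Eq.~(\ref{charge}), $\mu^2=4$ GeV$^2$&$0.75$&$1.06$&$0.21$\\ \hline
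\end{tabular}
\caption{LO limits on the tensor charges for $\mu_0=0.313$ GeV and $\Lambda_{\rm QCD}=0.226$ GeV \cite{MC16}, with the central measured values $g_A^u=0.82$ and $g_A^d=-0.45$ quoted in \cite{MC18}.}
\label{tab}
\end{table}

We have shown that a quark-diquark model with one scalar and one axial-vector spectator per flavour is closed under NLO valence evolution, and that fewer spectator states do not suffice. The wave functions (\ref{main}) give the three PDFs and all zero-skewness GPDs at every higher scale, with fixed electromagnetic form factors and no fitted running. The PDFs obey the strengthened Soffer bound (\ref{strong}). These LFWFs are effective ones: any orthogonal $O_\pm$ gives the same $\rho$, so they do not determine the evolution of transverse momentum dependent distributions or of GPDs at non-zero skewness. We have made no new fit, and the agreement with data depends on the input chosen at $\mu_0$.

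\end{document}
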